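# Smooth Sections of Surfaces in the Projective Fourspace via Linear Systems and Formal Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Linear systems
2. A formal hypersurface
3. The Gauss map
4. Lifting

## 0 Introduction

The classification of smooth surfaces in $\mathbf P^4$ rests on a few theorems valid in all degrees. Severi [Se] proved that every such surface except the Veronese is linearly normal. Ellingsrud and Peskine [ElP] proved that those not of general type form finitely many families. Their proof uses the lifting theorem of Roth [Ro]: if the *general* hyperplane section of a surface of degree $d>k^2$ lies on a surface of degree $k$, then the surface lies on a hypersurface of degree $k$. The bound was sharpened in [MR], following the theorem of Laudal for curves [La]. These lifting theorems are proved by moving the hyperplane, so they give no information on a particular section.

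Popescu and Ranestad [PR] showed how much the particular sections matter. In degree 10 they obtain the Hartshorne–Rao module from the loci of hyperplanes whose sections have unexpected equations. For instance, the hyperplanes through a 6-secant belong to these loci, although in general they cut the surface in a smooth curve.

We show that, for equations of bounded degree, only finitely many families of surfaces have a smooth section with an equation that does not lift. We work over $\mathbf C$, and $I_Y$ denotes the homogeneous ideal of $Y$.

**Theorem.** *For every $k$ there is an integer $d(k)$ with the following property. Let $S\subset\mathbf P^4$ be a smooth connected surface of degree $d\ge d(k)$. Let $g$ be any form of degree at most $k$ such that the scheme $C=S\cap\{g=0\}$ is a smooth curve. Then $I_C$ and $I_S+(g)$ agree in all degrees $\le k$.*

**Corollary.** *Let $d\ge d(k)$.*

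*a) For $S$ and $g$ as above and $n\le k$, multiplication by $g$ is injective from $H^1(\mathcal I_S(n-\deg g))$ to $H^1(\mathcal I_S(n))$.*

*b) Let $C\subset \mathbf P^3$ be a smooth curve of degree $d$ and genus $\pi$ on a surface of degree $k$. If $2\pi-2<d^2/k-4d$, then $C$ is not a hyperplane section of any smooth surface in $\mathbf P^4$.*

No assumption is made on the singularities of the hypersurfaces involved.

The natural goal is Severi's theorem in every degree: $H^1(\mathcal I_S(k))=0$ apart from finitely many families. For higher normality in larger dimension see [Br] and [DMS]. **We do not prove this vanishing.** Part a) is the consequence of it that we can establish. Singular sections remain open, and our $d(k)$ is not effective.

Suppose that $C$ lies on a second surface $T$ of small degree. Its self-intersection on $T$ is then very large. In the first section we use this to extend functions from $C$ to $T$. In the second we build a formal hypersurface along $T$ which osculates $S$ along $C$ to any prescribed order. This hypersurface has poles, whose order grows with the order of contact. The main step, in the third section, shows that these poles do not increase the degree of its Gauss map. In the fourth section we extend the Gauss map to $S$ and compare with the double point formula.

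The use of Bogomolov instability to extend linear systems goes back to Reider [Re]; see [Lz], [Pa], [HLU], and [Sr] for the extension of pencils. Infinitesimal deformations with poles along negative curves appear in the work of Mukai and Nasu [MN].

**Notation and basic results.**

Let $S\subset \mathbf P^4$ be a smooth connected surface of degree $d$ and sectional genus $\pi$, with hyperplane class $H$ and normal bundle $N$. Put
$$y=c_1(N)\cdot H=2\pi-2+4d .$$

**Hodge index theorem 0.1.** *If $D^2>0$, the intersection form on numerical classes is negative definite on $D^\perp$. In particular, if $P$ and $Q$ are nef, then $(P\cdot Q)H^2\le 2(P\cdot H)(Q\cdot H)$.*

**Double point formula 0.2.** *We have $c_2(N)=d^2$, and hence $y\ge d^{3/2}$.*

*Proof.* For the formula see [PR, 0.6]. Since $N$ is globally generated, $c_1(N)^2\ge c_2(N)$. So $y^2\ge d\,c_1(N)^2\ge d^3$ by 0.1. (Compare [BCD, Theorem 2.1].) $\square$

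**Theorem (Roth, Halphen) 0.3.** *If $d>\sigma^2$ and $S$ lies on no hypersurface of degree $<\sigma$, then $y\le d^2/\sigma+\sigma d$.*

*Proof.* By [Ro] the general hyperplane section lies on no surface of degree $<\sigma$. Apply the genus bound of [GP]. $\square$

**Theorem (Bogomolov) 0.4.** *Let $\mathcal E$ be a torsion free sheaf of rank 2 on a smooth projective surface, with $c_1(\mathcal E)=-M$, $c_2(\mathcal E)\le\delta$ and $M^2>4\delta$. Then $\mathcal E^{**}$ contains a line bundle $\mathcal O(-F)$ such that*
$$F\cdot M-F^2\le\delta,\qquad (M-2F)\cdot P\ge0\ \text{ for all nef }P .$$

*Proof.* By [Bo] there is an exact sequence $0\to\mathcal O(-F)\to\mathcal E^{**}\to\mathcal I_\xi(F-M)\to0$, with $\xi$ finite and $M-2F$ in the positive cone. Moreover $c_2(\mathcal E^{**})\le\delta$. $\square$

**Theorem (Bogomolov) 0.5.** *No invertible subsheaf of $\Omega^1_S$ is big.*

*Proof.* See [Bo] or [BHPV, VII.4]. $\square$

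**Theorem (Kaplansky) 0.6.** *Any two maximal immediate extensions of a valued field of residue characteristic 0 are isomorphic over it.*

*Proof.* See [Ka]. $\square$

**Lemma 0.7.** *If $N^*(F)$ has a nonzero section, then $d^2\le c_1(N)\cdot F$. In particular $d^2\le sy$, where $s$ is the least degree of a hypersurface containing $S$.*

*Proof.* The image of $N\to\mathcal O(F)$ is $\mathcal I_\xi(F')$, with $\xi$ finite and $F-F'$ effective. It is globally generated, so $\deg\xi\le F'^2$. Thus
$$c_2(N)=(c_1(N)-F')\cdot F'+\deg\xi\le c_1(N)\cdot F'\le c_1(N)\cdot F .$$
The differential of an equation of least degree is a nonzero section of $N^*(s)$. (Compare [ElP].) $\square$

## 1 Linear systems

**1.1. Setting.** Assume that the theorem fails for some $k$. Then there is a sequence of triples $(S,g,f)$ with $d\to\infty$, where $f\in I_C$ is a form of degree $\le k$ which is not in $I_S+(g)$. We may assume that $a=\deg g$ is constant. The curve $C$ is smooth and connected, of degree $ad$. The form $g$ is irreducible, since two factors would cut out curves on $S$ which meet.

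We suppress the index of the sequence. The symbols $O(\cdot)$ and $o(\cdot)$ refer to it, and assertions are meant for all large $d$. A sequence of geometric data is *bounded* if it belongs to a family over a scheme of finite type. By noetherian induction, bounded data have bounded resolutions of singularities. A bounded curve cannot contain $C$.

**Lemma 1.2.** *Let $T$ be a bounded resolution of an integral surface of bounded degree containing $C$. Then $C$ lifts isomorphically to $T$, and on $T$*
$$C^2=ay+O(d)\ge d^{3/2}-O(d).$$

*Proof.* The resolution is an isomorphism at the generic point of the smooth curve $C$, so $C$ lifts. Let $D$ be a bounded divisor on $T$. Since $H$ is big on $T$, the classes $cH\pm D$ contain bounded effective divisors for some constant $c$. These do not contain $C$, so $D\cdot C=O(d)$. In particular $K_T\cdot C=O(d)$. Adjunction on $S$ gives $\deg K_C=ay+O(d)$. Now use adjunction on $T$ and 0.2. $\square$

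From now on $T$ is a bounded resolution of a component of $\{f=g=0\}$ which contains $C$, and $A$ is a bounded ample divisor on $T$. Then $A\cdot C$ lies between two positive multiples of $d$. For $D$ bounded and $Z$ effective we have $D\cdot Z=O(A\cdot Z)$. In sections 1–3 all intersection numbers are taken on $T$.

Choose homogeneous coordinates $X_0,\dots,X_4$ and put $x_b=X_b/X_0$. We choose them so that $\{X_0=0\}$ meets $C$ transversally and $x_1,x_2$ are algebraically independent on $T$. After a further bounded blow-up, there is a bounded reduced divisor $B\subset T$ with simple normal crossings which contains the preimage of $\{X_0=0\}$, and outside which $(x_1,x_2)$ is étale. The vector fields $\partial_1=\partial/\partial x_1$ and $\partial_2=\partial/\partial x_2$ have poles only along $B$, of bounded order.

We call a rational function on $T$ *tame* if its polar divisor is at most $cB+Z$, where $c=O(1)$ and $Z$ is effective with
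$$A\cdot Z=o(d),\qquad C\cdot Z=o(d).$$
Such a $Z$ does not contain $C$. The tame functions form a ring which contains the $x_b$ and is stable under $\partial_1$ and $\partial_2$.

**Proposition 1.3.** *Let $r$ be a rational function on $C$ with polar divisor at most $cB|_C+\mathfrak e$, where $0\le c=O(1)$ and $\mathfrak e$ is effective of degree $\delta=o(d)$. Then $r$ is the restriction of a tame function.*

*Proof.* Let $\mathcal I\subset\mathcal O_T$ be the ideal of $\mathfrak e$, and put
$$\mathcal E=\{(\alpha,\beta)\in\mathcal I\oplus\mathcal O_T(cB)\ :\ \beta|_C=r\,\alpha|_C\}.$$
With $M=C-cB$ there is an exact sequence
$$0\longrightarrow\mathcal O_T(-M)\longrightarrow\mathcal E\longrightarrow\mathcal I\longrightarrow0 .$$
Thus $c_1(\mathcal E)=-M$ and $c_2(\mathcal E)=\delta$, and $M^2>4\delta$ by lemma 1.2.

Let $\mathcal O(-Z)\subset\mathcal E^{**}$ be as in 0.4. It is given by sections $\alpha$ of $\mathcal O(Z)$ and $\beta$ of $\mathcal O(Z+cB)$, with $\beta=r\alpha$ on $C$. If $\alpha=0$, then $\beta$ vanishes on $C$, so $Z-M$ is effective and $(M-2Z)\cdot A\le-M\cdot A<0$. This contradicts 0.4. So we may take $Z=\operatorname{div}\alpha$.

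Since $A\cdot Z\le\frac12A\cdot M<A\cdot C$, the divisor $Z$ does not contain $C$. Hence $\beta/\alpha$ extends $r$, and its polar divisor is at most $cB+Z$.

It remains to estimate $Z$. The curve $C$ is nef, so $0\le Z\cdot C\le\frac12M\cdot C\le\frac12C^2$. By 0.1,
$$Z^2\le(Z\cdot C)^2/C^2\le\tfrac12Z\cdot C .$$
The inequality $Z\cdot M-Z^2\le\delta$ now gives
$$Z\cdot C\le2\delta+2cB\cdot Z,\qquad -Z^2\le\delta+cB\cdot Z. \tag{1.4}$$
Both right hand sides are $O(d)$.

Let $A'$ and $Z'$ be the projections of $A$ and $Z$ to $C^\perp$. Then
$$-A'^2\le\frac{(A\cdot C)^2}{C^2}=O(d^{1/2}),\qquad -Z'^2=\frac{(Z\cdot C)^2}{C^2}-Z^2=O(d).$$
By 0.1 and the Cauchy–Schwarz inequality,
$$A\cdot Z=A'\cdot Z'+\frac{(A\cdot C)(Z\cdot C)}{C^2}=O(d^{3/4}).$$
Hence $B\cdot Z=o(d)$, and (1.4) yields $Z\cdot C=o(d)$. $\square$

## 2 A formal hypersurface

Let $\eta$ be the generic point of $C$. The function $\gamma=g/X_0^a$ is a uniformizer of $\mathcal O_{S,\eta}$. Put $R_i=\mathcal O_{S,\eta}/(\gamma^i)$. In this section and the next we fix an integer $j\ge1$. Implied constants may depend on $j$ unless we say otherwise.

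Since $(x_1,x_2)$ is étale on $T$ at $\eta$, the restriction map $\mathcal O_{T,\eta}\to\mathbf C(C)$ has a unique lifting to $R_{j+1}$ which fixes $x_1$ and $x_2$. Regarding $\gamma$ as an indeterminate on the left, we extend it to
$$\iota:\mathcal O_{T,\eta}[\gamma]\longrightarrow R_{j+1}.$$

At each point $p\in C$ we choose local coordinates $(\tau,z)$ on $S$ with $C=\{z=0\}$, as follows.

- If $X_0(p)\ne0$, we take $z=\gamma$ and any complementary coordinate $\tau$.
- If $X_0(p)=0$, we choose $b$ with $X_b(p)\ne0$ and take $\tau=X_0/X_b$, $z=g/X_b^a$. Then $\gamma=\tau^{-a}z$.

Expansion at $p$ embeds $R_{j+1}$ in $\mathbf C((\tau))[z]/(z^{j+1})$. In both cases:

$$\text{the coefficients of }x_1,\dots,x_4\text{ have at most simple poles in }\tau. \tag{2.1}$$

Let $\xi_b$ be the expansion of $x_b$ minus its term of degree $0$ in $z$. By uniqueness, $\iota$ is given on $\mathcal O_{T,\eta}$ by Taylor's formula
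$$\iota(\varphi)=\sum_{u+v\le j}\frac{(\partial_1^u\partial_2^v\varphi)|_C}{u!\,v!}\ \xi_1^u\xi_2^v. \tag{2.2}$$

**Lemma 2.3.** *Let $\Phi$ be a polynomial in $\gamma$ with tame coefficients. There are $c=O(1)$ and an effective divisor $\mathfrak e$ of degree $o(d)$ on $C$ such that, at every $p\in C$, the coefficients of $\iota(\Phi)$ have poles of order at most $c\,(B\cdot C)_p+\operatorname{mult}_p\mathfrak e$.*

*Proof.* The derivatives occurring in (2.2) are tame. The coefficients of $\xi_1,\xi_2,\gamma$ have poles of bounded order, and only at points of $B\cap C$. $\square$

**Proposition 2.4.** *There are polynomials $\Phi_3,\Phi_4$ in $\gamma$, of degree $\le j$ and with tame coefficients, such that $\iota(\Phi_3)=x_3$ and $\iota(\Phi_4)=x_4$.*

*Proof.* Let $b=3$ or $4$, and start with $\Phi=x_b$. Suppose that $\iota(\Phi)\equiv x_b$ modulo $\gamma^i$, where $1\le i\le j$. By lemma 2.3, the function
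$$r=\frac{x_b-\iota(\Phi)}{\gamma^i}\Big|_C$$
satisfies the hypothesis of proposition 1.3. So it has a tame extension $\varphi$. Replacing $\Phi$ by $\Phi+\varphi\gamma^i$ gives a congruence modulo $\gamma^{i+1}$. $\square$

The vector $\Psi=(x_1,x_2,\Phi_3,\Phi_4)$ parametrizes our formal hypersurface. It satisfies $\iota(\Psi)=x$, where $x=(x_1,\dots,x_4)$. Identify $\Lambda^3\mathbf C^4$ with the dual of $\mathbf C^4$, and put
$$\nu=(\nu_1,\dots,\nu_4)=\iota(\partial_1\Psi\wedge\partial_2\Psi\wedge\partial_\gamma\Psi)\in R_j^4 .$$
This is the Gauss map of the hypersurface, restricted to the divisor $jC\subset S$.

**Lemma 2.5.** *Some $\nu_b$ is a unit of $R_j$, and $\sum\nu_b\,dx_b=0$ in $\Omega^1_{S,\eta}/\gamma^j\Omega^1_{S,\eta}$.*

*Proof.* For a vector field $D$ on $S$ which is regular at $\eta$, the chain rule gives
$$Dx=D(x_1)\,\iota(\partial_1\Psi)+D(x_2)\,\iota(\partial_2\Psi)+D(\gamma)\,\iota(\partial_\gamma\Psi) \tag{2.6}$$
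modulo $\gamma^j$. So $\nu$ annihilates $Dx$, which proves the second claim.

Modulo $\gamma$, the vectors $\iota(\partial_1\Psi)$ and $\iota(\partial_2\Psi)$ are independent and tangent to $\{g=0\}$. If $D$ is transversal to $C$, then $Dx$ is not tangent to $\{g=0\}$. By (2.6) the three vectors defining $\nu$ are therefore independent modulo $\gamma$. $\square$

## 3 The Gauss map

**Proposition 3.1.** *There is a positive integer $c_0$, independent of $j$, with the following property. For each $j$ and all large $d$, there is an invertible subsheaf $\mathcal M$ of the constant sheaf $R_j$ on $jC$ such that $\nu_1,\dots,\nu_4\in H^0(\mathcal M)$ and*
$$\deg(\mathcal M|_C)\le c_0d .$$

By a *multiplier* at $p\in C$ we mean a unit $\varepsilon=\varepsilon_0+\varepsilon_1z+\cdots$ of $\mathbf C((\tau))[z]/(z^j)$ such that $\varepsilon\nu$ has all its coefficients in $\mathbf C[[\tau]]$. Its *order* is $\operatorname{ord}_\tau\varepsilon_0$. By lemma 2.3 a power of $\tau$ is a multiplier, but its order depends on $j$. We shall find better ones.

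For each component $B_0$ of $B$, choose bounded rational functions $t,w$ on $T$ which are étale coordinates at the generic point of $B_0$, with $w$ a local equation of $B_0$. Let $J=\det\partial(x_1,x_2)/\partial(t,w)$. Choose $c_1\ge0$ with $\operatorname{ord}_{B_0}J\le c_1$ for all $B_0$ and all terms of the sequence. This constant does not depend on $j$.

Call $p\in B\cap C$ *good* if it has a multiplier of order at most $(c_1+6)(B\cdot C)_p$, and *bad* otherwise. We will prove that
$$\sum_{p\text{ bad}}(B\cdot C)_p=o(d). \tag{3.2}$$

Suppose that (3.2) fails. Passing to a subsequence, we find $\epsilon>0$ and a component $B_0$ with
$$\sum_{p\text{ bad}}(B_0\cdot C)_p\ge\epsilon d. \tag{3.3}$$
In particular $B_0$ is not a component of the divisor $Z$ attached to a tame function. So tame functions have poles of bounded order along $B_0$.

Let $\mathcal T$ be the smallest $\mathbf Q$-algebra of sequences of rational functions on $T$ which contains $t$, $w$ and the coefficients of $\Psi$, and which is stable under $\partial_1,\partial_2,\partial_t,\partial_w$. It is countable. Each element has a pole of bounded order along $B_0$, and its polar divisor has $A$-degree $o(d)$. For nonzero terms the zero divisor has the same degree.

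**Lemma 3.4.** *There is a sequence of bad points $p\in B_0\cap C$ such that, with $m=(B_0\cdot C)_p$,*
$$\operatorname{ord}_\tau(\varphi|_C)=m\operatorname{ord}_{B_0}\varphi+o(m)\qquad\text{for every }\varphi\in\mathcal T .$$

*Proof.* Terms with $\varphi=0$ may be ignored. Write
$$\operatorname{div}\varphi=(\operatorname{ord}_{B_0}\varphi)B_0+Z^+-Z^-,$$
where $Z^\pm$ are effective, have $A$-degree $o(d)$, and do not contain $B_0$. Then $Z^\pm\cdot B_0=o(d)$.

Compare this with (3.3). For any finite set of elements of $\mathcal T$, we find bad points at which all the numbers $(Z^\pm\cdot B_0)_p$ are $o(m)$. Since $\mathcal T$ is countable, a diagonal argument gives one sequence which works for every element.

The curves $B_0$ and $C$ are smooth and have the same subscheme of length $m$ at $p$. Hence $(Z^\pm\cdot B_0)_p<m$ implies $(Z^\pm\cdot C)_p=(Z^\pm\cdot B_0)_p$. The formula follows. $\square$

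Fix these points and a nonprincipal ultrafilter on the set of indices. In the ultrapower of $\mathbf C((\tau))$ put
$$v(\alpha)=\lim\frac{\operatorname{ord}_\tau\alpha}{m},\qquad \mathbf K=\{v>-\infty\}\big/\{v=+\infty\}.$$
Then $\mathbf K$ is a field with a real valuation $v$ of residue characteristic $0$. By lemma 3.4, restriction to $C$ gives a homomorphism $\mathcal T\to\mathbf K$, and
$$v(\varphi)=\lim\operatorname{ord}_{B_0}\varphi\in\mathbf Z\cup\{\infty\}.$$
The four derivations of $\mathcal T$ lower $\operatorname{ord}_{B_0}$ by a bounded amount, so they preserve the kernel. They therefore act on the fraction field $\mathbf K_0\subset\mathbf K$ of the image.

**Lemma 3.5.** *There is a valued extension $\mathbf K'$ of $\mathbf K$ with derivations $D_1,D_2$ which extend $\partial_t$ and $w\partial_w$ on $\mathbf K_0$, and which satisfy $v(D_i\alpha)\ge v(\alpha)$ for all $\alpha\in\mathbf K'$.*

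*Proof.* The field $\mathbf K_0$ is discretely valued, with uniformizer $w$. The derivations $\partial_t,\partial_w$ preserve its valuation ring, since they are regular at the generic point of $B_0$. They extend to the completion.

On the completed valuation ring, the operator $\sum_l(-w)^l\partial_w^l/l!$ projects onto a coefficient field $\kappa$ annihilated by $\partial_w$. So the completion of $\mathbf K_0$ is $\kappa((w))$. The derivation $\partial_t$ commutes with $\partial_w$ and annihilates $w$. Hence it preserves $\kappa$ and acts coefficientwise.

Let $\mathbf K'\supset\mathbf K$ be algebraically closed and maximally complete, with value group $\mathbf R$. It contains $\kappa((w))$. Enlarge $\kappa$ to a coefficient field $\kappa'$ of $\mathbf K'$. Extend $n\mapsto w^n$ to a multiplicative section $r\mapsto w^r$ of $v$. Both $\mathbf K'$ and the Hahn series field $\kappa'((w^{\mathbf R}))$ are maximal immediate extensions of $\kappa'(w^{\mathbf R})$. By 0.6 we may identify them. By continuity, this identification is the identity on $\kappa((w))$.

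Extend $\partial_t|_\kappa$ to a derivation $\partial$ of $\kappa'$. Choose a $\mathbf Q$-linear map $\lambda:\mathbf R\to\mathbf Q$ with $\lambda(1)=1$. Then
$$D_1\sum c_rw^r=\sum(\partial c_r)w^r,\qquad D_2\sum c_rw^r=\sum\lambda(r)c_rw^r$$
are derivations with the required properties. $\square$

*Proof of* (3.2). The expansions at $p$ of $x$, $\gamma$ and $\nu$ have coefficients in $\mathbf K$, by (2.1) and (2.2). Let $D_1,D_2$ act on $\mathbf K'[z]/(z^{j+1})$ coefficientwise, and put $D_3=\partial/\partial z$.

For $\varphi\in\mathcal T$ and $i=1,2$ we have in $\mathbf K_0$
$$D_i\varphi=D_i(x_1|_C)\,\partial_1\varphi+D_i(x_2|_C)\,\partial_2\varphi .$$
Apply $D_i$ to Taylor's formula (2.2) and use this identity on each coefficient. It follows that the chain rule (2.6) holds modulo $z^j$ for $D=D_1,D_2$. It also holds for $D=D_3$. Therefore
$$D_1x\wedge D_2x\wedge D_3x=\Delta\,\nu\quad\text{modulo }z^j,$$
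where $\Delta$ is the determinant with rows $(D_ix_1,D_ix_2,D_i\gamma)$, $i=1,2,3$.

By (2.1), and since $m\ge1$, every coefficient of $x$ has valuation $\ge-1$. By lemma 3.5 the same is true of each $D_ix$. So all coefficients of $w^3\Delta\nu$ have valuation $\ge0$.

On the other hand, $D_1\gamma$ and $D_2\gamma$ are divisible by $z$. Hence the constant term of $\Delta$ is $wJ\cdot(\gamma/z)$, where $\gamma/z$ is $1$ or $\tau^{-a}$. So the constant term of $w^3\Delta$ has valuation at most $c_1+4$.

We descend from $\mathbf K'$ to $\mathbf K$. Let $\mathfrak o\subset\mathfrak o'$ be their valuation rings. Multiplication by $\nu$ is a linear map
$$L:\mathbf K[z]/(z^j)\longrightarrow\mathbf K^{4j}.$$
Since $\mathfrak o'$ is flat over $\mathfrak o$, the module $(L\otimes\mathbf K')^{-1}(\mathfrak o'^{4j})$ is generated over $\mathfrak o'$ by $L^{-1}(\mathfrak o^{4j})$. It contains $w^3\Delta$. So some $\varepsilon\in L^{-1}(\mathfrak o^{4j})$ has $v(\varepsilon_0)\le c_1+4$.

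Represent $\varepsilon$ by a sequence. Along the ultrafilter, the poles of $\varepsilon\nu$ have order $o(m)$, and $\operatorname{ord}_\tau\varepsilon_0\le(c_1+4)m+o(m)$. Thus, for infinitely many indices, $\tau^m\varepsilon$ is a multiplier of order at most $(c_1+6)m$. This contradicts the choice of $p$ as a bad point. $\square$

*Proof of proposition 3.1.* At each good point take a multiplier of order at most $(c_1+6)(B\cdot C)_p$. At every other point take the power of $\tau$ given by lemma 2.3. These multipliers $\varepsilon_p$ equal $1$ at all but finitely many points.

The $\varepsilon_p^{-1}$ generate the completed stalks of an invertible subsheaf $\mathcal M\subset R_j$ which contains the $\nu_b$. The degree of $\mathcal M|_C$ is the sum of the orders. By (3.2),
$$\deg(\mathcal M|_C)\le(c_1+6)B\cdot C+c\sum_{p\text{ bad}}(B\cdot C)_p+\deg\mathfrak e=(c_1+6)B\cdot C+o(d).$$
Finally $B\cdot C=O(d)$, with a constant independent of $j$. $\square$

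## 4 Lifting

We now return to $S$, where $C\sim aH$.

**Proposition 4.1.** *In the setting 1.1 we have $d^2\le(4+12c_0)\,y$.*

*Proof.* Take $j=14c_0+5$, and let $\mathcal M$ be as in proposition 3.1. By lemma 2.5 some $\nu_n$ is a unit of $R_j$. For $b\ne n$ let $\mathcal E_b$ be the kernel of
$$\mathcal O_S^2\longrightarrow\mathcal M,\qquad(\alpha,\beta)\mapsto\alpha\nu_b-\beta\nu_n .$$
The image $\mathcal M'$ is of pure dimension one, so $\mathcal E_b$ is locally free. It has $c_1(\mathcal E_b)=-jC$, and Riemann–Roch gives
$$c_2(\mathcal E_b)=\chi(\mathcal M')-\chi(\mathcal O_{jC})\le\chi(\mathcal M)-\chi(\mathcal O_{jC})=j\deg(\mathcal M|_C)\le jc_0d .$$

Since $(jC)^2\ge j^2d>4jc_0d$, theorem 0.4 applies with $M=jC$. We obtain sections $\alpha,\beta$ of a line bundle $\mathcal O(F)$, not both zero, with $\alpha\nu_b\equiv\beta\nu_n$ modulo $\gamma^j$. We have $0\le F\cdot M\le\frac12M^2$, so $F^2\le\frac12F\cdot M$ by 0.1. Hence $F\cdot M\le2jc_0d$, and
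$$F\cdot H\le2c_0d .$$

A nonzero section of $\mathcal O(F)$ therefore vanishes along $C$ to order at most $2c_0$. If $\alpha$ were zero, then $\beta$ would vanish to order at least $j>2c_0$. So $\alpha\neq0$. The rational function $h_b=\beta/\alpha$ is regular at $\eta$, and
$$h_b\equiv\nu_b/\nu_n\quad\text{modulo }\gamma^{\,j-2c_0}.$$
Its polar divisor $F_b$ is nef, and $F_b\cdot H\le2c_0d$.

Put $h_n=1$ and $P=2H+\sum_{b\ne n}F_b$. Then $P$ is nef and $P\cdot H\le(2+6c_0)d$. The expression
$$\omega=\sum_{b=1}^4h_b\,dx_b$$
is a nonzero section of $\Omega^1_{\mathbf P^4}|_S\otimes\mathcal O(P)$. By lemma 2.5, its image in $\Omega^1_S(P)$ vanishes along $C$ to order at least $i=j-2c_0=12c_0+5$.

Suppose this image is nonzero. Then $\Omega^1_S$ contains $\mathcal O(iaH-P)$. Since $iad>2P\cdot H$, this line bundle has positive square and positive degree, so it is big. This contradicts 0.5.

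Therefore $\omega$ is a nonzero section of $N^*(P)$. By lemma 0.7 and 0.1,
$$d^2\le c_1(N)\cdot P\le\frac{2y\,(P\cdot H)}{d}\le(4+12c_0)\,y. \qquad\square$$

*Proof of the theorem.* Consider the sequence of 1.1. By proposition 4.1 and theorem 0.3 with $\sigma=2(4+12c_0)$, the least degree $s$ of a hypersurface containing $S$ is bounded. Let $q\in I_S$ have degree $s$. The forms $q$ and $g$ are irreducible and not proportional. So $Y=\{q=g=0\}$ is a complete intersection surface of degree $as$.

Let $Y'$ be an irreducible component of $Y$ containing $C$, with its reduced structure. On a bounded resolution of $Y'$, lemma 0.7, lemma 1.2 and the Hodge index theorem give
$$\frac{ad^2}{s}-O(d)\le C^2\le\frac{a^2d^2}{\deg Y'} .$$
For large $d$ this forces $\deg Y'\ge as$. Thus $Y$ is irreducible and generically reduced. Being a complete intersection, it is integral, with $I_Y=(q,g)$.

The form $f$ vanishes on $C\subset Y$, and $\deg C=ad>k\deg Y$. By Bézout's theorem $f$ vanishes on $Y$. So $f\in(q,g)\subset I_S+(g)$, contrary to the choice of $f$. $\square$

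*Proof of the corollary.* Let $G=\{g=0\}$, and consider the exact sequence
$$0\longrightarrow\mathcal I_S(n-\deg g)\longrightarrow\mathcal I_S(n)\longrightarrow\mathcal I_{C,G}(n)\longrightarrow0 .$$
By the theorem the last map is surjective on global sections. This gives a).

In b), suppose that $C$ is a hyperplane section of a smooth surface $S$. By the theorem $S$ lies on a hypersurface of degree $k$. Lemma 0.7 then gives $d^2\le k(2\pi-2+4d)$, contrary to the hypothesis. $\square$

**Remark 4.2.** The bound $d(k)$ grows at least quadratically. A smooth hyperplane section of the Veronese surface in $\mathbf P^4$ lies on a quadric surface, while the Veronese surface lies on no quadric. Pull back by a general morphism $\mathbf P^4\to\mathbf P^4$ given by forms of degree $m$. The result is a smooth surface of degree $4m^2$, with a smooth section cut by a form of degree $m$. By faithful flatness, the pulled back quadric does not lift. Hence $d(2m)>4m^2$. We do not know whether $d(k)=O(k^2)$, as in Roth's theorem.

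## References

[BHPV] Barth, W., Hulek, K., Peters, C., Van de Ven, A.: Compact complex surfaces. 2nd ed., Springer (2004).

[BCD] Beorchia, V., Ciliberto, C., Di Gennaro, V.: Canonical map of low codimensional subvarieties. arXiv:math/0403205.

[Bo] Bogomolov, F.: Holomorphic tensors and vector bundles on projective varieties. Math. USSR Izv. **13**, 499–555 (1979).

[Br] Brandigi, C.: On quadratic and higher normality of small codimension projective varieties. arXiv:math/0002140.

[DMS] De Poi, P., Mezzetti, E., Sierra, J. C.: On the quadratic normality and the triple curve of three dimensional subvarieties of $\mathbf P^5$. arXiv:0811.1515.

[ElP] Ellingsrud, G., Peskine, Ch.: Sur les surfaces lisses de $\mathbf P^4$. Invent. Math. **95**, 1–11 (1989).

[GP] Gruson, L., Peskine, Ch.: Genre des courbes de l'espace projectif. LNM **687**, 31–59 (1978).

[HLU] Hotchkiss, J., Lau, C. C., Ullery, B.: The gonality of complete intersection curves. arXiv:1706.08169.

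[Ka] Kaplansky, I.: Maximal fields with valuations. Duke Math. J. **9**, 303–321 (1942).

[La] Laudal, O. A.: A generalized trisecant lemma. LNM **687**, 112–149 (1978).

[Lz] Lazarsfeld, R.: Lectures on linear series. In: Complex algebraic geometry, IAS/Park City Math. Ser. **3** (1997).

[MR] Mezzetti, E., Raspanti, I.: A Laudal-type theorem for surfaces in $\mathbf P^4$. Rend. Sem. Mat. Univ. Politec. Torino **48** (1990).

[MN] Mukai, S., Nasu, H.: Obstructions to deforming curves on a 3-fold, I. J. Algebraic Geom. **18**, 691–709 (2009).

[Pa] Paoletti, R.: Free pencils on divisors. arXiv:alg-geom/9303005.

[PR] Popescu, S., Ranestad, K.: Surfaces of degree 10 in the projective fourspace via linear systems and linkage. J. Algebraic Geom. **5**, 13–76 (1996).

[Re] Reider, I.: Vector bundles of rank 2 and linear systems on algebraic surfaces. Ann. of Math. **127**, 309–316 (1988).

[Ro] Roth, L.: On the projective classification of surfaces. Proc. London Math. Soc. **42**, 142–170 (1937).

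[Sr] Serrano, F.: Extension of morphisms defined on a divisor. Math. Ann. **277**, 395–413 (1987).

[Se] Severi, F.: Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti. Rend. Circ. Mat. Palermo **15**, 33–51 (1901).
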